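\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Bounds in Combinatorial Dvoretzky Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the smallest possible mean width deficit $1-M^*(P)$ of an $n$-dimensional polytope $P\subset B_2^n$ with a prescribed number of faces of any one dimension.
\begin{enumerate}
\item If $P$ has at most $N$ facets, the smallest deficit is of order
\[
\frac1{\log(eN/n)}\quad\text{for } n<N\le e^n,\qquad \frac1nN^{-\frac2{n-1}}\quad\text{for } N\ge e^n .
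\]
This proves the conjectures of Milo on both ranges.
\item If $P$ has at most $N\ge\binom{n+1}k$ faces of codimension $k$, it is of order
\[
N^{-\frac2{n-1}}\max\left\{\frac1{\log(ekN^{1/k}/n)},\ \frac kn\right\}.
\]
\end{enumerate}
\end{abstract}

\section{Introduction}

Throughout, $n\ge2$, $B_2^n$ is the Euclidean unit ball, and $\sigma$ is the uniform probability measure on $S^{n-1}$. For an $n$-dimensional polytope $P\subset\R^n$ we write $f_j(P)$ for the number of its $j$-dimensional faces, and
\[
h_P(\theta)=\max_{x\in P}\ip x\theta,\qquad M^*(P)=\int_{S^{n-1}}h_P\,d\sigma
\]
for its support function and mean width. In Milman's version of Dvoretzky's theorem, the ratio between the mean width and the outradius governs the dimension of the almost round projections of a body. A polytope for which this ratio is near $1$ should therefore be combinatorially complicated. The following question was raised for vertices and facets by Milo \cite{Milo}.

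\begin{question}\label{q}
How small can $1-M^*(P)$ be, if $P\subset B_2^n$ has at most $N$ faces of a given dimension?
\end{question}

To fix notation, for $1\le k\le n$ and an integer $N\ge\binom{n+1}k$ put
\[
\delta_k(n,N)=\inf\{1-M^*(P):\ P\subset B_2^n,\ f_{n-k}(P)\le N\},
\]
where $P$ ranges over $n$-dimensional polytopes. The condition on $N$ says that simplices are allowed. Thus $k=1$ counts facets and $k=n$ counts vertices.

For vertices, a union bound over spherical caps gives $\delta_n(n,N)\ge cN^{-2/(n-1)}$. Facets behave differently: the normalized cube has only $2n$ of them, and its mean width is bounded away from zero. The best bounds known for facets are those of \cite{Milo}. With $L=\log(eN/n)$, they read
\begin{align*}
\frac c{L^2}&\le\delta_1(n,N)\le C\,\frac{1+\log\log L}{L} &&(Cn\le N\le e^n),\\
\frac cnN^{-\frac2{n-1}}&\le\delta_1(n,N)\le C\,\frac{\log n}nN^{-\frac2{n-1}} &&(N\ge e^{Cn}),
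\end{align*}
and the second lower bound holds for every $N$. It is conjectured there that the true orders are $1/L$ and $\frac1nN^{-2/(n-1)}$. We confirm this. Below, $\asymp$ denotes equality up to absolute constant factors.

\begin{thm}\label{thm:facets}
If $n+1\le N\le e^n$, then $\delta_1(n,N)\asymp1/\log(eN/n)$. If $N\ge e^n$, then $\delta_1(n,N)\asymp\frac1nN^{-2/(n-1)}$.
\end{thm}

For example, when $1/n\le\delta\le c$, the number of facets needed to reach mean width $1-\delta$ is $ne^{\Theta(1/\delta)}$. The lower bound $c/L^2$ gives only $ne^{c/\sqrt\delta}$.

Approximation with a restricted number of faces of intermediate dimension is a problem of Gruber \cite[p.~216]{Gruber}; see also B\"or\"oczky \cite{Bor}. Hoehner, Sch\"utt and Werner \cite{HSW1} used Hinman's inequalities \cite{Hinman} to extend the bound $cN^{-2/(n-1)}$ from vertices to faces of dimension at most $n/2$, and treated dual volumes in \cite{HSW2}. Sharp rates for a related problem, volume approximation by polytopes in arbitrary position with few vertices, are due to Gorodzha, Hoehner and Kur \cite{GHK}. Our main result answers Question~\ref{q} for all values of the three parameters. From now on,
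\begin{equation}\label{eq:L}
L=\log\frac{ekN^{1/k}}n .
\end{equation}
Since $N\ge\binom{n+1}k\ge(n/k)^k$, we have $L\ge1$.

\begin{thm}\label{thm:main}
For all $n\ge2$, $1\le k\le n$ and $N\ge\binom{n+1}k$,
\[
\delta_k(n,N)\asymp N^{-\frac2{n-1}}\max\left\{\frac1L,\ \frac kn\right\}.
\]
\end{thm}

Theorem~\ref{thm:facets} is the case $k=1$. Indeed, for $N\le e^n$ we have $L\le2n$ and $N^{-2/(n-1)}\ge e^{-4}$, while for $N\ge e^n$ we have $L\ge n/2$.

The lower bounds come from a single statement about polyhedral cones, proved in Section~\ref{sec:cones} and applied in Sections~\ref{sec:few} and~\ref{sec:many}. Two ideas are taken from \cite{Milo}: the deficit controls the barycenters of the normal cones, and a small family of subspaces cannot pass close to half of the sphere. The matching examples, in Section~\ref{sec:tight}, are built from the lattice $A_m^*$. They replace the Gaussian polytopes and spherical coverings of \cite{Milo}.

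We use $c,C$ for positive absolute constants whose values may change from line to line. The number $C_0$ is fixed in Theorem~\ref{thm:lattice}.

\section{Normal cones and their low-dimensional faces}\label{sec:cones}

By a \emph{cone} we mean a polyhedral cone in $\R^n$ that contains no line. For a cone $K\neq\{0\}$, let $\Theta_K$ be uniform on $K\cap S^{n-1}$ (a point mass if $K$ is a ray), and put
\[
b_K=\E\Theta_K,\qquad \var(K)=\E|\Theta_K-b_K|^2=1-|b_K|^2 .
\]
The point $b_K$ is nonzero and lies in the relative interior of $K$. This section is about the following theorem.

\begin{thm}\label{thm:skeleton}
Let $K\subset\R^n$ be an $n$-dimensional cone and let $1\le k\le n$. Then some face of $K$ of dimension at most $k$ contains a point $x$ with
\[
|x-b_K|\le30\sqrt{\frac nk\var(K)} .
\]
\end{thm}

For $k=1$ this is essentially \cite[Lemma~3.3]{Milo}. The new feature is the gain of the factor $k$.

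Here is an informal outline. If $K$ has only $n$ generators, the estimate is suggested by Maurey's empirical method \cite{Pisier}: expand $b_K$ in the generators and retain each term with probability $k/n$. In a general cone the retained generators need not lie in a small face, so we argue differently. We first pass to a face $D$ whose barycenter is close to $b_K$ and also, on average, very close to the barycenters of its own facets. The divergence theorem then shows that the faces of a suitable section of $D$ have small inradius. Finally we travel through these faces in short, mutually orthogonal steps.

Let $D$ be a cone of dimension $j\ge2$. For a facet $F$ of $D$, let $\nu_F\in\spn D$ be its inward unit normal, and let
\[
\beta_F=\frac{\mathcal H^{j-2}(F\cap S^{n-1})}{\mathcal H^{j-1}(D\cap S^{n-1})}.
\]
Sums over $F$ always run over the facets of $D$.

\begin{lem}\label{lem:div}
Write $b=b_D$, and let $\Gamma$ be the covariance operator of $\Theta_D$. Then $0\le\Gamma\le I/j$ and $\sum_F\beta_F\nu_F=(j-1)b$. Moreover, for every $e\in\spn D$,
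\begin{equation}\label{eq:div}
\sum_F\beta_F\ip{\nu_F}e\,(b-b_F)=e-\ip be\,b-j\Gamma e .
\end{equation}
\end{lem}

\begin{proof}
We work in $\spn D$ and write $\Theta=\Theta_D$. Let $G$ be a standard Gaussian vector conditioned to lie in $D$. By the Brascamp--Lieb inequality \cite[Theorem~5.1]{BL}, conditioning a standard Gaussian vector on a convex set gives a covariance operator that is at most $I$. Now $G/|G|$ is distributed as $\Theta$ and is independent of $|G|$, and $\E|G|^2=j$. Hence
\[
I\ge\operatorname{Cov}(G)=j\,\E[\Theta\otimes\Theta]-(\E|G|)^2\,b\otimes b\ge j\Gamma .
\]

The tangent field $e-\ip e\theta\theta$ has spherical divergence $-(j-1)\ip e\theta$, and the outward conormal of $D\cap S^{n-1}$ along $F$ is $-\nu_F$. For smooth $f$, the divergence theorem therefore gives
\[
\sum_F\beta_F\ip{\nu_F}e\,\E f(\Theta_F)=(j-1)\,\E\big[f(\Theta)\ip e\Theta\big]-\E\ip{\nabla_Sf(\Theta)}e .
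\]
Taking $f=1$ yields $\sum_F\beta_F\nu_F=(j-1)b$. Taking $f(\theta)=\ip y\theta$ for arbitrary $y$, with $\nabla_Sf=y-\ip y\theta\theta$, yields
\[
\sum_F\beta_F\ip{\nu_F}e\,b_F=j\Gamma e+j\ip be\,b-e .
\]
Subtract this from $\sum_F\beta_F\ip{\nu_F}e\,b=(j-1)\ip be\,b$ to obtain \eqref{eq:div}.
\end{proof}

The next lemma selects the face $D$. A recursion over facets was used for a different variance problem by Rademacher and Vempala \cite{RV}.

\begin{lem}\label{lem:descent}
Let $K$ be an $n$-dimensional cone with $w:=\var(K)\le1/4$. Then $K$ has a face $D$ of dimension at least $2$ such that $\var(D)\le w$, $|b_D-b_K|^2\le2w$, and
\[
\sum_F\beta_F\ip{\nu_F}{b_D}\,|b_D-b_F|\le6\sqrt{nw}.
\]
\end{lem}

\begin{proof}
Put $o=b_K$ and $\lambda=4w/n>0$. For a nonzero face $F$ of $K$ define
\[
U(F)=2\var(F)+|b_F-o|^2=2+|o|^2-|b_F|^2-2\ip{b_F}o .
\]
We have $U(F)>0$, because $U(F)=0$ would force $|o|=1$. Let $D$ minimize $U(D)-\lambda\dim D$ among the nonzero faces of $K$, and write $j=\dim D$, $b=b_D$. Comparison with $K$ gives
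\[
U(D)+\lambda(n-j)\le U(K)=2w .
\]
Thus $\var(D)\le w$, $|b-o|^2\le2w$ and $j>n/2$. In particular $j\ge2$, $j-1\ge n/4$ and $|b|^2\ge3/4$.

By Lemma~\ref{lem:div}, the positive numbers $p_F=\beta_F\ip{\nu_F}b/((j-1)|b|^2)$ sum to one, and \eqref{eq:div} with $e=b$ gives
\[
d:=\sum_Fp_F(b-b_F)=\frac{\var(D)\,b-j\Gamma b}{(j-1)|b|^2}.
\]
Since $0\le\Gamma\le I/j$, we have $\ip{\Gamma b}b\ge0$ and
\[
4\ip{\Gamma b}o=\ip{\Gamma(b+o)}{b+o}-\ip{\Gamma(b-o)}{b-o}\ge-|b-o|^2/j .
\]
Together with $\ip b{b+o}\le2$, this implies
\[
\ip d{b+o}\le\frac{2\var(D)+\frac14|b-o|^2}{(j-1)|b|^2}\le\frac{2w}{\frac n4\cdot\frac34}\le\frac{11w}n .
\]
For each facet $F$ of $D$, the minimality of $D$ gives
\[
-\lambda\le U(F)-U(D)=2\ip{b-b_F}{b+o}-|b-b_F|^2 .
\]
Averaging with the weights $p_F$, we get $\sum_Fp_F|b-b_F|^2\le\lambda+22w/n\le36w/n$. The sum in the statement equals $(j-1)|b|^2\sum_Fp_F|b-b_F|$, so Cauchy--Schwarz bounds it by $6\sqrt{nw}$.
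\end{proof}

The last ingredient is a sequence of nearest points on faces, in the manner of Rogers' dissection into orthoschemes \cite{Rogers}.

\begin{lem}\label{lem:walk}
Let $Q$ be a polyhedron containing no line, let $m_0\ge1$ be an integer and let $a\ge0$. Suppose that, for every $m\ge m_0$, each $m$-dimensional face of $Q$ has relative inradius at most $a/m$. Then every point of $Q$ is within distance $a\sqrt{2/m_0}$ of a face of dimension less than $m_0$.
\end{lem}

\begin{proof}
Suppose the current point lies in the relative interior of a face $F$ of dimension $m\ge m_0$. As $F$ contains no line, its relative boundary is nonempty. Move to a nearest point of this boundary. The step has length at most $a/m$, and it is orthogonal to a facet of $F$ containing the new point. Repeat until the dimension falls below $m_0$. All later steps take place within that facet, so the steps are mutually orthogonal. The dimension drops at each step, and the squared total displacement is at most $a^2\sum_{m\ge m_0}m^{-2}\le2a^2/m_0$.
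\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
Put $w=\var(K)$. If $nw>k/4$, take $x=0$. Assume then that $nw\le k/4$, so that $w\le1/4$. Let $D$ be given by Lemma~\ref{lem:descent}, with $j,b,\Gamma$ as above. Consider the linear functional
\[
\tau(x)=\sum_F\beta_F\,|b-b_F|\,\ip{\nu_F}x ,
\]
for which $\tau(b)\le6\sqrt{nw}$.

Let $E\subset\spn D\cap b^\perp$ be an $m$-dimensional subspace, with orthogonal projection $\Pi$. We claim that
\begin{equation}\label{eq:inradius}
x+r(B_2^n\cap E)\subset D\quad\Longrightarrow\quad r\,(m-nw)\le\tau(x).
\end{equation}
Indeed, pair \eqref{eq:div} with $e$ and sum over an orthonormal basis of $E$. Since $\tr\Gamma=\var(D)\le w$, we obtain
\[
\sum_F\beta_F\ip{\Pi\nu_F}{b-b_F}=m-j\tr(\Pi\Gamma)\ge m-nw .
\]
The inclusion in \eqref{eq:inradius} gives $r|\Pi\nu_F|\le\ip{\nu_F}x$ for every $F$, and the claim follows.

Suppose first that $k\ge2$, and let
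\[
Q=\{x\in D:\ \ip xb=|b|^2,\ \tau(x)=\tau(b)\}.
\]
If $m\ge k-1$, then $m\ge k/2\ge2nw$. By \eqref{eq:inradius}, every $m$-dimensional face of $Q$ then has relative inradius at most $2\tau(b)/m$. Apply Lemma~\ref{lem:walk} to $b\in Q$ with $m_0=k-1$. We obtain a point $x$ in a face of $Q$ of dimension at most $k-2$, with
\[
|x-b|\le2\tau(b)\sqrt{2/(k-1)}\le24\sqrt{nw/k}.
\]
Since $Q$ is cut from $D$ by two affine equations, $x$ lies in a face of $D$ of dimension at most $k$. As $|b-b_K|\le\sqrt{2w}\le2\sqrt{nw/k}$, this settles the case $k\ge2$.

Now let $k=1$, so that $nw\le1/4$. The construction for $k=2$ gives $x\in Q$ in a face of $D$ of dimension at most $2$, with $|x-b|\le17\sqrt{nw}$. If $x$ is in the relative interior of a $2$-dimensional face $D'$, choose a line $E\subset\spn D'\cap b^\perp$ and move along $x+E$ to the nearest point of the relative boundary of $D'$. By \eqref{eq:inradius}, this step has length at most $\frac43\tau(b)\le8\sqrt{nw}$. In either case we arrive on a ray of $K$, at distance at most $27\sqrt{nw}$ from $b_K$.
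\end{proof}

We now return to a polytope $P\subset B_2^n$, and write $\delta=1-M^*(P)>0$. The $k$-dimensional cones of the normal fan of $P$ correspond bijectively to the $(n-k)$-dimensional faces of $P$. For a vertex $v$, let
\[
K_v=\{y:h_P(y)=\ip vy\}
\]
be its normal cone. Call $K_v$ \emph{narrow} if $\var(K_v)\le8\delta$.

\begin{cor}\label{cor:half}
For every $1\le\ell\le n$, the set of $\theta\in S^{n-1}$ within distance $90\sqrt{n\delta/\ell}$ of an $\ell$-dimensional face of a narrow cone has measure at least $1/2$.
\end{cor}

\begin{proof}
The sets $\Omega_v=K_v\cap S^{n-1}$ partition the sphere up to a null set. As in \cite{Milo},
\[
1-\delta=\sum_v\sigma(\Omega_v)\ip v{b_{K_v}}\le\sum_v\sigma(\Omega_v)|b_{K_v}| ,
\]
and hence
\[
\sum_v\int_{\Omega_v}|\theta-b_{K_v}|^2\,d\sigma=\sum_v\sigma(\Omega_v)\var(K_v)\le2\delta .
\]
Apply Markov's inequality to each of these two sums. On a set of measure at least $1/2$, the point $\theta$ lies in a narrow cone $K_v$ and satisfies $|\theta-b_{K_v}|\le\sqrt{8\delta}$. Now use Theorem~\ref{thm:skeleton} and $31\sqrt8<90$, noting that a face of smaller dimension is contained in one of dimension $\ell$.
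\end{proof}

\section{The few faces case}\label{sec:few}

\begin{thm}\label{thm:few}
Let $P\subset B_2^n$ satisfy $f_{n-k}(P)\le N$, where $N\ge\binom{n+1}k$, and let $L$ be as in \eqref{eq:L}. If $2kL\le n$, then
\[
M^*(P)\le1-\frac cL .
\]
\end{thm}

We will use Corollary~\ref{cor:half} with $\ell$ of order $n/L$, so we must count $\ell$-dimensional cones in terms of $k$-dimensional ones. For simplicial fans this is the subject of the Kruskal--Katona theorem. The following weaker bound holds for every fan.

\begin{lem}\label{lem:count}
Suppose that $f_{n-k}(P)\le N$, and let $\ell=sk\le n$ with $s$ a positive integer. The $\ell$-dimensional cones of the normal fan of $P$ have at most $(Nk!)^s/\ell!$ distinct linear spans.
\end{lem}

\begin{proof}
To each $k$-dimensional cone $F$ attach the exterior product $\omega_F$ of a basis of $\spn F$. We claim that if $D$ is a cone of dimension $d\ge k$, the $\omega_F$ of its $k$-dimensional faces span $\bigwedge^k\spn D$. This is clear for $d=k$. For $d>k$, since $D$ contains no line, it has $d$ linearly independent facet normals. Let $e_1,\dots,e_d$ be the dual basis of $\spn D$. Any $k$ of the $e_i$ lie in the span of one facet, so the claim follows by induction on $d$.

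Let $D$ be an $\ell$-dimensional cone of the fan, with span $E$. Suppose that $i<s$ of its $k$-dimensional faces have been chosen, and that together they span a subspace $W$ of dimension $ik$. By the claim, the images of the $\omega_F$ span $\bigwedge^k(E/W)$. So at least $\binom{\ell-ik}k$ of these images are nonzero, and each corresponding face satisfies $\spn F\cap W=\{0\}$. It follows that $E$ is spanned by at least
\[
\prod_{i=0}^{s-1}\binom{\ell-ik}k=\frac{\ell!}{(k!)^s}
\]
ordered $s$-tuples of $k$-dimensional cones of the fan. There are at most $N^s$ such tuples in total, and each spans only one subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $s=\lfloor n/(2kL)\rfloor\ge1$ and $\ell=sk$, so that
\[
\frac n{4L}\le\ell\le\frac n{2L}\le\frac n2 .
\]
By \eqref{eq:L}, $Nk!\le Nk^k=(ne^{L-1})^k$. Since $\ell!\ge(\ell/e)^\ell$, the number of subspaces in Lemma~\ref{lem:count} is at most
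\[
\exp\Big(\ell L+\ell\log\frac n\ell\Big)\le\exp\Big(\frac n2+\frac ne\Big)\le e^n .
\]
Put $\rho=90\sqrt{n\delta/\ell}$, where $\delta=1-M^*(P)$, and suppose that $\rho\le1$. For an $\ell$-dimensional subspace $E$ we have
\[
\sigma\{\theta:\dist(\theta,E)\le\rho\}\le2^{n/2}\rho^{n-\ell}\le(2\rho)^{n/2}.
\]
To see this, note that the segments joining the origin to this set lie in $(B_2^n\cap E)+\rho(B_2^n\cap E^\perp)$, and that $(B_2^n\cap E)+(B_2^n\cap E^\perp)\subset\sqrt2B_2^n$.

Corollary~\ref{cor:half} and the union bound now give $1/2\le(2e^2\rho)^{n/2}$. So $\rho\ge1/(4e^2)$, which also holds if $\rho>1$. Therefore $\delta\ge c\ell/n\ge c/(4L)$.
\end{proof}

\section{The many faces case}\label{sec:many}

\begin{thm}\label{thm:many}
Let $P\subset B_2^n$ satisfy $f_{n-k}(P)\le N$, where $1\le k\le n$. Then
\[
M^*(P)\le1-c\,\frac kn\,N^{-\frac2{n-1}} .
\]
\end{thm}

The case $k=1$ is \cite[Theorem~3.1]{Milo}, and the case $k\ge n/2$ is the bound of \cite{HSW1}. Counting subspaces as before would produce the exponent $2/(n-k)$. To get $2/(n-1)$, we use that a narrow cone is covered by few small balls.

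\begin{lem}\label{lem:cover}
If $K$ is an $n$-dimensional cone, then $K\cap S^{n-1}$ can be covered by at most $2^n$ balls of radius $\sqrt{8\var(K)}$ with centers on $S^{n-1}$.
\end{lem}

\begin{proof}
Let $\Omega=K\cap S^{n-1}$, $r=\sqrt{8\var(K)}$ and $A=\{y\in\Omega:|y-b_K|\le r/2\}$. Then $A$ has diameter at most $r$, and $\sigma(A)\ge\sigma(\Omega)/2$ by Markov's inequality.

For $x\in\Omega$, the midpoint map $\mu_x(y)=(x+y)/|x+y|$ sends $\Omega$ injectively into itself. In polar coordinates around $x$ it halves the polar angle $\phi$, so its Jacobian is
\[
\frac12\left(\frac{\sin(\phi/2)}{\sin\phi}\right)^{n-2}\ge2^{-(n-1)} .
\]
Hence $\sigma(\mu_x(A))\ge2^{-n}\sigma(\Omega)$.

Suppose that $\mu_x(y)=\mu_{x'}(y')=z$ with $y,y'\in A$. The isometry $u\mapsto2\ip uz z-u$ takes $y$ to $x$ and $y'$ to $x'$, so $|x-x'|\le r$. Consequently, points $x\in\Omega$ at mutual distances greater than $r$ have disjoint sets $\mu_x(A)$, and there are at most $2^n$ of them. A maximal such family provides the centers.
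\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put $\rho=90\sqrt{n\delta/k}$, where $\delta=1-M^*(P)$. At most $N$ cones of dimension $k$ occur as faces of narrow cones. By Lemma~\ref{lem:cover}, the unit vectors in each of them are covered by $2^n$ balls of radius $8\sqrt\delta\le\rho$ centered on the sphere.

A unit vector within distance $\rho$ of a nonzero cone is within $2\rho$ of a unit vector of that cone. By Corollary~\ref{cor:half}, a set of measure at least $1/2$ is thus covered by $2^nN$ balls of radius $3\rho$ centered on the sphere. We have $\sigma\{\theta:|\theta-u|\le t\}\le t^{n-1}$, by monotonicity of surface area for convex bodies. So
\[
\tfrac12\le2^nN(3\rho)^{n-1},\qquad\text{whence}\qquad\rho\ge\tfrac1{24}N^{-\frac1{n-1}} .
\]
Squaring gives the theorem.
\end{proof}

\section{Tightness of the bounds}\label{sec:tight}

\subsection{Tightness of Theorem~\ref{thm:few}}

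Here we take Cartesian products of the polytopes provided by Theorem~\ref{thm:lattice} below, which also fixes the integer $C_0\ge2$.

\begin{thm}\label{thm:product}
If $1\le k\le n$ and $\binom{n+1}k\le N\le C_0^n$, there is an $n$-dimensional polytope $P\subset B_2^n$ with $f_{n-k}(P)\le N$ and $1-M^*(P)\le C/L$.
\end{thm}

\begin{proof}
Let $m=\lfloor(L-2)/(2\log C_0)\rfloor$. If $m<2$, then $L\le C$ and any simplex in $B_2^n$ will do. Otherwise $m\ge cL$. Also $m\le n$, because $L\le1+n\log C_0$. Write $n=\sum_in_i$ with $m\le n_i\le2m$.

Theorem~\ref{thm:lattice} gives polytopes $P_i\subset B_2^{n_i}$ with at most $C_0^{n_i}$ facets and $M^*(P_i)\ge1-C/n_i$. Set
\[
P=\prod_i\sqrt{n_i/n}\,P_i\subset B_2^n .
\]
This polytope has at most $nC_0^{2m}\le ne^{L-2}$ facets. Every face of codimension $k$ is the intersection of $k$ facets, so
\[
f_{n-k}(P)\le\left(\frac{e\cdot ne^{L-2}}k\right)^k=N .
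\]
Let $G=(G_i)_i$ be a standard Gaussian vector in $\bigoplus_i\R^{n_i}$. We have $\E|G|\le\sqrt n$, and the Gaussian Poincar\'e inequality gives $\E|G_i|\ge\sqrt{n_i-1}\ge\sqrt{n_i}(1-1/n_i)$. Hence
\[
M^*(P)=\frac{\E h_P(G)}{\E|G|}
=\sum_i\sqrt{\frac{n_i}n}\,\frac{\E|G_i|}{\E|G|}\,M^*(P_i)
\ge\sum_i\frac{n_i}n\Big(1-\frac C{n_i}\Big)\ge1-\frac Cm .\qedhere
\]
\end{proof}

\subsection{Tightness of Theorem~\ref{thm:many}}

\begin{thm}\label{thm:lattice}
There is an absolute integer constant $C_0\ge2$ with the following property. If $1\le k\le n$ and $N\ge C_0^n$, there is an $n$-dimensional polytope $P\subset B_2^n$ with $f_{n-k}(P)\le N$ and
\[
1-M^*(P)\le C\,\frac kn\,N^{-\frac2{n-1}} .
\]
\end{thm}

A \emph{deep hole} of a lattice, or of a translate of one, is a point whose distance from it equals the covering radius $R$. In our construction, the number of faces will depend on the density of a lattice, and the deficit will depend on the distance from a typical point to the nearest deep hole. For $A_m^*$ this distance is only of order $R/\sqrt m$.

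We use the following classical facts \cite[Chapter~4, \S6.6 and Chapter~21]{CS}. Put $q=m+1$, and let $\pi$ be the orthogonal projection of $\R^q$ onto the hyperplane $\sum x_i=0$. The lattice $A_m^*=\pi(\mathbb Z^q)$ has covolume $q^{-1/2}$. Its Voronoi cell is the convex hull of the coordinate permutations of the vector $z$ with entries
\[
z_i=\frac1q\Big(i-\frac{q+1}2\Big),\qquad 1\le i\le q .
\]
In particular, the covering radius is $R_m=|z|$, and all these permutations are deep holes. Note that
\[
R_m^2=\frac{m(m+2)}{12(m+1)}\le\frac m8,\qquad q^{-1/2}\ge2^{-m/2}.
\]

\begin{lem}\label{lem:holes}
The lattice $A_m^*$ has at most $7^m$ points of norm at most $2R_m$. If $Z_m$ is its set of deep holes and $X$ is uniform modulo $A_m^*$, then
\[
\E\dist(X,Z_m)^2\le1/2 .
\]
\end{lem}

\begin{proof}
The Voronoi cells of the points in question lie in a ball of radius $3R_m$. As $|B_2^m|\le(2\pi e/m)^{m/2}$, their number is at most $(2\pi e\cdot\frac98\cdot2)^{m/2}\le7^m$.

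For the second assertion we may take $X=\pi(Y)$ with $Y$ uniform on $[0,1]^q$. The order statistic $Y_{(i)}$ has mean $i/(q+1)$ and variance at most $1/(4(q+2))$. Moreover,
\[
\Big|\frac i{q+1}-\frac12-z_i\Big|=\frac{|i-(q+1)/2|}{q(q+1)}\le\frac1{2q}.
\]
Arrange the coordinates of $z$ in the same order as those of $Y$. Since $\pi$ is a contraction that fixes the resulting vector and annihilates constant vectors,
\[
\E\dist(X,Z_m)^2\le\sum_{i=1}^q\E\Big(Y_{(i)}-\frac12-z_i\Big)^2\le\frac q{4(q+2)}+\frac1{4q}\le\frac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Write $n=m_1+\dots+m_k$ with $1\le m_i\le2n/k$, and split $\R^n$ into orthogonal blocks of these dimensions. For a parameter $0<\eta\le1$, let
\[
\Lambda=\frac\eta{\sqrt n}\,\big(A_{m_1}^*\oplus\dots\oplus A_{m_k}^*\big).
\]
This lattice has covolume at least $(\eta/\sqrt{2n})^n$ and covering radius $R\le\eta/\sqrt8$. Choose $t$ uniformly modulo $\Lambda$, and define the convex function
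\[
g(y)=\max_{u\in\Lambda+t}\big(2\ip yu-|u|^2+R^2\big)=|y|^2+R^2-\dist(y,\Lambda+t)^2 .
\]
Let $P=\{g\le1\}$. Since $|y|^2\le g(y)\le|y|^2+R^2$, we have
\[
(1-R)B_2^n\subset P\subset B_2^n .
\]
On $2B_2^n$ the maximum involves only finitely many $u$, so $P$ is an $n$-dimensional polytope.

\paragraph{The number of faces.}
Let $W$ be the set of nonzero vectors of $\Lambda$ that lie in a single block and have norm at most twice the covering radius of that block. By Lemma~\ref{lem:holes}, $|W|\le k\,7^{2n/k}$. So $W$ has at most $(e\,7^{2n/k})^k\le(49e)^n$ subsets of size at most $k$.

Let $F$ be a face of $P$ of codimension $k$, let $y$ be in its relative interior, and let $A$ be the set of points of $\Lambda+t$ nearest to $y$. The inequalities active at $y$ are exactly those indexed by $A$. Thus $\spn A$ has dimension $k$, and any $k$ linearly independent elements of $A$ determine the affine hull of $F$, hence $F$ itself.

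Fix $u\in A$. Since $1-R\le|y|\le1$, the point $u$ lies in the shell
\[
S=\{x:1-2R\le|x|\le1+R\},
\]
and in particular $u\ne0$. The set $A$ is a product over the blocks. It is therefore affinely spanned by $u$ and the points of $A$ that differ from $u$ in one block only, and these belong to $u+W$. We can thus complete $u$ to a basis of $\spn A$ using $k-1$ elements of $A\cap(u+W)$. This shows that
\[
f_{n-k}(P)\le(49e)^n\,\#\big((\Lambda+t)\cap S\big).
\]
The expected number of points in $S$ is the volume of $S$ divided by the covolume of $\Lambda$, which is at most
\[
\Big(\frac{2\pi e}n\Big)^{n/2}\cdot3R\,n\,2^{n-1}\cdot\Big(\frac{\sqrt{2n}}\eta\Big)^n\le C^n\eta^{-(n-1)} .
\]
Hence, for a suitable absolute integer $C_0\ge2$,
\begin{equation}\label{eq:faces}
\E f_{n-k}(P)\le\tfrac13C_0^n\,\eta^{-(n-1)} .
\end{equation}

\paragraph{The mean width.}
Let $Z$ be the set of deep holes of $\Lambda+t$. Then $g(\zeta)=|\zeta|^2$ for every $\zeta\in Z$. For fixed $x$, the law of $\dist(x,Z)$ does not depend on $x$; let $\xi$ have this law. Always $\xi\le2R<1$. A product of deep holes of the blocks is a deep hole, so Lemma~\ref{lem:holes} gives
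\[
\E\xi^2\le\frac{\eta^2k}{2n}.
\]

Fix $\theta\in S^{n-1}$. Let $\zeta_-$ be a nearest point to $\theta$ in $Z\cap\{|x|\le1\}$, let $\zeta_+$ be a nearest point in $Z\cap\{|x|\ge1\}$, and put $a_\pm=|\zeta_\pm-\theta|$. Choose $\alpha\in[0,1]$ with $\alpha|\zeta_-|^2+(1-\alpha)|\zeta_+|^2=1$. By convexity of $g$, the point $\alpha\zeta_-+(1-\alpha)\zeta_+$ belongs to $P$. Using $2\ip{\zeta_\pm}\theta=|\zeta_\pm|^2+1-a_\pm^2$, we obtain
\[
h_P(\theta)\ge1-\tfrac12\big(\alpha a_-^2+(1-\alpha)a_+^2\big)\ge1-\tfrac12(a_-^2+a_+^2).
\]
For $0<s\le1$, a deep hole within distance $s$ of $(1\pm s)\theta$ lies on the corresponding side of the unit sphere, and within $2s$ of $\theta$. Hence
\[
\Prob\{a_\pm>2s\}\le\Prob\{\xi>s\}.
\]
Both sides vanish at $s=1$, so this holds for all $s>0$, and $\E a_\pm^2\le4\E\xi^2$. Integrating over $\theta$ gives
\begin{equation}\label{eq:width}
\E\big[1-M^*(P)\big]\le4\E\xi^2\le\frac{2\eta^2k}n .
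\end{equation}

By \eqref{eq:faces}, \eqref{eq:width} and Markov's inequality, some $t$ satisfies both
\[
f_{n-k}(P)\le C_0^n\eta^{-(n-1)}\qquad\text{and}\qquad1-M^*(P)\le6\eta^2k/n .
\]
Finally, take $\eta=(C_0^n/N)^{1/(n-1)}\le1$, for which $\eta^2\le C_0^4N^{-2/(n-1)}$.
\end{proof}

It remains to put the four estimates together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $2kL\le n$, the maximum in the statement equals $1/L$, and the lower bound follows from Theorem~\ref{thm:few}. Otherwise the maximum is at most $2k/n$, and the lower bound follows from Theorem~\ref{thm:many}.

For $N\ge C_0^n$ the upper bound follows from Theorem~\ref{thm:lattice}. For $N\le C_0^n$ it follows from Theorem~\ref{thm:product}, since then $N^{-2/(n-1)}\ge C_0^{-4}$.
\end{proof}

\textbf{Remark.} The examples above may be taken to contain the origin in their interiors. By polarity, Theorem~\ref{thm:main} therefore also gives the order of the smallest value of $1-\int_{S^{n-1}}\|\theta\|_Q\,d\sigma$ among polytopes $Q\supset B_2^n$ with at most $N$ faces of dimension $k-1$, where $\|\cdot\|_Q$ is the gauge of $Q$. We have not tried to optimize the absolute constants.

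\end{document}
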